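\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\stmt}[2]{\par\medskip\noindent{\sc #1. }{\em #2}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\em #1. }}

\title{\bf\Large Exact Unmatched Inference in\\ Matched-Pair Cluster Randomized Trials\\ by Pairing on Covariate Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Summary.} Pairing clusters improves balance, but the paired analysis has half the degrees of freedom, and with $n$ pairs its two-sided randomization $p$-value is at least $2/2^n$. Ignoring the pairs avoids both costs, but has been justified mainly by models and large-sample arguments. We give an exact, distribution-free justification. Suppose that (a) clusters are sampled independently from one population; and (b) pairs are formed by sorting on a score, or by recursive splits at fixed covariate ranks. We prove that, for every $n$ and every joint distribution of covariates and outcomes, the number of pairs that straddle a given outcome value or rank is, under no effect, stochastically no larger than with random pairing. Hence Fisher's exact test and the median test hold every nominal level when the pairs are ignored. Either test can be joined with its paired counterpart without dividing the level, and every within-pair randomization $p$-value, with or without covariate calibration, can be sharpened. Chernoff bounds for the average effect also carry over from the unmatched design. The manner of pairing is essential. For minimum-distance matching the guarantee fails for every covariate density with full support in two or more dimensions, and in high dimensions a nominal 5\% test can have size approaching 16.6\%.

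\section{Introduction}

Trials that randomize clinics, schools or communities usually have few units to randomize. Investigators therefore often arrange the clusters in similar pairs and randomize within each pair. They would like the precision that good pairs provide, together with inference that is valid without a model at the sample size they actually have.

The Guided Care trial, analyzed by Wu, Frangakis, Louis and Scharfstein (2014), shows the difficulty. It had seven pairs of clinical practices. Wu et al.\ used patient covariates to calibrate the comparison in each pair and, since normal approximations are doubtful with seven pairs, assessed significance by permutation. They obtained $2/2^7=0.016$, the smallest value that such a test can return. Without pairing, the smallest value for fourteen practices would have been $2/\binom{14}{7}=0.0006$. With five pairs, no outcome at all would have been significant at the two-sided 5\% level.

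This loss, which appears in the $t$-test as a loss of degrees of freedom, is a central objection to matching in cluster trials (Martin et al., 1993; Imai, King and Nall, 2009; Chondros et al., 2021). A long-standing proposal is to match in the design and then break the matches in the analysis (Diehr et al., 1995; Donner, Taljaard and Klar, 2007). Wu et al.\ close by warning that this can misstate the uncertainty when the matching variables are left out. To our knowledge, no finite-sample theorem has said when it is safe for pairs formed from the covariates of the sample, without a model for the outcomes.

We prove such a theorem. Section 2 states the question through potential outcomes. Section 3 reviews the existing justifications and shows that breaking the matches is not exactly valid after minimum-distance matching. Section 4 shows that it is exactly valid, for Fisher's test and the median test, after pairing by covariate ranks, and develops the consequences for testing and estimation. Section 5 discusses the limits of the results. Proofs not given in the text are in the Appendix.

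\section{The question and design in terms of potential outcomes}

Consider $2n$ clusters, $n\ge2$. Cluster $i$ has baseline information $X_i$, which takes values in an arbitrary space and may include its size and the covariates of all its members. It would yield data $O_i(1)$ under control and $O_i(2)$ under intervention. Let $Y_i(t):=y\{X_i,O_i(t)\}$ be a prespecified real summary. Examples are the cluster's mean outcome, and that mean calibrated to a reference covariate distribution using the cluster's own data or external coefficients. A cluster may consist of one person. The average effect is $\delta:=E\{Y(1)-Y(2)\}$, and $\hat\delta$ is the control mean minus the intervention mean of the observed summaries.

\stmt{Condition 1}{The vectors $\{X_i,O_i(1),O_i(2)\}$ are independent and identically distributed. Pairs are formed from $X_1,\dots,X_{2n}$ and independent random numbers. In each pair, an independent fair coin selects the cluster that receives the intervention.}

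Thus clusters are sampled first and paired afterwards, as in Bai, Romano and Shaikh (2022). Wu et al.\ instead regard the pairs themselves as sampled. The hypothesis of no effect is
\[
H_0:\quad O(1)\mbox{ and }O(2)\mbox{ have the same conditional distribution given }X.
\]
Under $H_0$ the observed data have the distribution that they would have if $O_i(1)=O_i(2)$ for all $i$. In null calculations we may therefore assume this equality, and write $Y_i$ for the observed summary.

Label some clusters as \emph{high}, using one of two prespecified schemes:
\begin{itemize}
\item[(F)] a cluster is high if its observed summary lies in a fixed set, as with a binary outcome, and $h$ is the resulting number of high clusters;
\item[(R)] $h$ is fixed, and the $h$ clusters with the largest observed summaries are high, with ties broken at random.
\end{itemize}
Let $D$ be the number of high control clusters minus the number of high intervention clusters. Let $K$ be the number of \emph{discordant} pairs, those with exactly one high cluster. Note that $K$ has the parity of $h$. Write $T_k$ for a sum of $k$ independent fair signs, and $q_k(x):=\pr(|T_k|\ge x)$. Under $H_0$, given the clusters and the pairs, $D$ is distributed as $T_K$, so
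\begin{equation}\label{mix}
\pr(|D|\ge x\mid h)=E\{q_K(x)\mid h\}.
\end{equation}
The paired analysis reports $q_K(|D|)$, which is McNemar's exact $p$-value.

Complete randomization is the special case in which the pairs are formed uniformly at random. We write $\pr_0$ and $E_0$ for the resulting null distribution, in which $h$ of the $2n$ positions are chosen uniformly to be high:
\begin{equation}\label{null}
\pr_0(K=k)=\binom{2n}{h}^{-1}\frac{2^k\,n!}{k!\,\{(h-k)/2\}!\,\{n-(h+k)/2\}!},\qquad u_h(x):=E_0\{q_K(x)\}.
\end{equation}
This law of $K$ is also the null law of the cross-match statistic of Rosenbaum (2005). The function $u_h$ is a two-sided hypergeometric tail, and the unmatched analysis reports $u_h(|D|)$. Under (F) this is Fisher's exact $p$-value. Under (R) with $h=n$ it is the $p$-value of Mood's median test. The question is whether, in the \emph{matched} trial, $H_0$ implies
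\begin{equation}\label{goal}
\pr(|D|\ge x\mid h)\le u_h(x)\quad\mbox{for all $h$ and $x$}.
\end{equation}
We call a test exact if its size is at most the nominal level at every sample size.

\head{Remark 1} Inequality (\ref{goal}) cannot hold conditionally on the sampled clusters. If every pair happens to be discordant, then $|D|=n$ has conditional probability $2/2^n$, which exceeds $u_n(n)$. Any proof must use the sampling of the clusters as well as the coins.

\section{Complications with existing analyses}

\subsection{Consequences of keeping the pairs}

A within-pair randomization test is exact for any statistic, including the calibrated and hierarchical statistics of Wu et al. It conditions, however, on how different the two members of each pair turned out to be, and so it discards evidence. If pairs were made to be alike, it should be surprising under $H_0$ to find them \emph{less} alike than random pairs, and a treatment effect produces just this pattern. The first row of Table \ref{floor} shows the resulting limit on significance.

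\begin{table}[h]
\centering
\caption{Smallest attainable two-sided $p$-values with $n$ pairs.}\label{floor}
\medskip
\begin{tabular}{lcccc}\hline\hline
 & $n=4$ & $n=5$ & $n=6$ & $n=7$\\ \hline
within-pair randomization, $2/2^n$ & 0.125 & 0.063 & 0.031 & 0.016\\
Result 3 below, $2/\binom{2n}{n}$ & 0.029 & 0.0079 & 0.0022 & 0.0006\\ \hline
\end{tabular}
\end{table}

\subsection{Complications with ignoring the pairs}

Existing support for the unmatched analysis is of three kinds. The first uses a model. Diehr et al.\ (1995) and Proschan (1996) study the unpaired $t$-test for normal pairs, and Hoeffding (1956) compares sums of independent binary variables with the binomial. The second uses large samples, in which the two-sample $t$-test is conservative after stratification (Shao, Yu and Zhong, 2010; Bugni, Canay and Shaikh, 2018) or after increasingly close matching (Bai et al., 2022).

The third compares variances. Stratification does not increase the variance when units are sampled within strata (Imbens, 2011). For pairs formed after sampling, the same is known for one binary covariate (S\"avje, 2015), for covariates independent of the outcomes (Pashley and Miratrix, 2022), and for sorting on a covariate with a monotone regression (Bai, 2022). Pashley and Miratrix also point out that there is no guarantee for a general blocking algorithm. In any case, a variance inequality does not give the tail inequality (\ref{goal}).

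One might expect (\ref{goal}) to hold whenever pairs are made as similar as possible. The standard method is \emph{minimum-distance matching} (Greevy et al., 2004). For $X_i\in\mathbb R^d$ it minimizes the sum of $\|X_i-X_j\|^r$ over pairs, with ties broken at random. Here $r\ge1$, and the norm is Euclidean, possibly after a fixed invertible linear transformation. The expectation is wrong (proof in Appendix):

\stmt{Result 1}{Assume Condition 1 and minimum-distance matching.

(a) Let $d\ge2$ and $n\ge2$, and let $X$ have any density that gives positive probability to every ball. There is a binary outcome satisfying $H_0$ for which (\ref{goal}) fails, and for which $\hat\delta$ has larger variance than under complete randomization.

(b) There is a sequence of populations satisfying $H_0$, with binary outcomes and $d$ growing with $n$, for which the ratio of these variances tends to $2$, and Fisher's test at level $\alpha=2\Phi(-z)$ rejects with probability tending to $2\Phi(-z/\sqrt2)$. For $\alpha=0.05$ this is $0.166$.}

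Here $\Phi$ is the standard normal distribution function. Part (a) includes normal covariates, although the excess that it exhibits may be very small. Part (b) shows that the excess can be large.

\section{Addressing the complications}

\subsection{Pairing by rank splits}

We replace distances by ranks.

\stmt{Condition 2}{The pairs are formed recursively, starting from the whole sample. A group of two clusters is a pair. A group of $2m\ge4$ clusters is ordered by a real score $s(X_i)$, with ties broken at random. The first $2m'$ clusters, where $0<m'<m$, form a left group, and the others form a right group. The function $s$ and the integer $m'$ may differ from one split to another, but they are fixed before the sample is seen.}

Using one score throughout gives the classical design that sorts on a covariate or prognostic index and pairs neighbors. Sorting along a fixed path through the covariate space is also included (compare Cytrynbaum, 2021). Splitting as evenly as possible, and cycling through the coordinates of $X$, gives the $k$-d tree of Bentley (1975); we call this \emph{cyclic median splitting}. A constant score pairs a group at random, so the condition also covers blocks of any even size with equal allocation. Our main result is the following (proof in Appendix):

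\stmt{Result 2}{Assume Conditions 1 and 2 and $H_0$. Under either scheme (F) or (R), and for every nondecreasing function $\psi$,
\begin{equation}\label{main}
E\{\psi(K)\mid h\}\le E_0\{\psi(K)\}.
\end{equation}
This holds for every $n$ and every joint distribution of covariates and outcomes. There is equality when the outcome is independent of the vector of scores.}

No smoothness, monotonicity or moment condition is involved, and the matches need not be close. To see the idea, let $J$ be the number of high clusters sent left by the first split. The distribution of $J$ is unknown, but we show that its ratio to the hypergeometric distribution is always \emph{convex}. This follows from a four-point inequality of Bergsma and Dassios (2014), applied after conditioning on the other $2n-4$ clusters. A convex ratio favors uneven divisions of the high clusters, and uneven divisions go with fewer discordant pairs. An induction then carries the comparison through the remaining splits.

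\subsection{Tests of the hypothesis of no effect}

Fix $\alpha\in(0,1)$. Let $c_h$ be the smallest positive integer with $u_h(c_h)\le\alpha$, so that the unmatched test rejects when $|D|\ge c_h$. Let $\beta_h$ be the largest $\beta\ge0$ such that
\begin{equation}\label{beta}
E_0\big[\max\{q_K(c_h),\beta\}\big]\le\alpha .
\end{equation}
Both numbers are computed from (\ref{null}). Also let $p_B$ be the upper tail probability $\pr_0(K\ge k)$, evaluated at the observed number $k$ of discordant pairs.

\stmt{Result 3}{Assume Conditions 1 and 2 and $H_0$.

(a) Inequality (\ref{goal}) holds. In particular, Fisher's test and the median test, computed with the pairs ignored, are exact at every level.

(b) The test that rejects when
\begin{equation}\label{union}
u_h(|D|)\le\alpha\quad\mbox{or}\quad q_K(|D|)\le\beta_h
\end{equation}
is exact at level $\alpha$. For Lebesgue-almost every $\alpha$, we have $\beta_h\to\alpha$ as $n\to\infty$, uniformly for $h/(2n)$ in compact subsets of $(0,1)$. Both statements hold for every $\alpha$ if the unmatched test, and hence $c_h$, uses the level $\alpha-e^{-\sqrt n}$ once this is positive.

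(c) Let $p_W$ be any within-pair randomization $p$-value. For every nonincreasing $\gamma\ge0$,
\begin{equation}\label{comb}
\pr\{p_W\le\gamma(p_B)\}\le\int_0^1\gamma(v)\,dv .
\end{equation}
In particular, if $p_W$ takes values in the positive integer multiples of $\rho$, then $p^*:=p_W-\rho(1-p_B)$ is a valid $p$-value.}

For (a), let $x\ge1$ be an integer with the parity of $k$. Then
\[
q_{k+2}(x)-q_k(x)=\tfrac12\{\pr(T_k=x-2)-\pr(T_k=x)\}\ge0 .
\]
Any other positive threshold can be rounded up to such an integer. So $q_k(x)$ is nondecreasing over the possible values of $K$, and (\ref{mix}) and (\ref{main}) give (\ref{goal}).

For (b), given $h$ and $K$, both events in (\ref{union}) are upper tails of $|D|$. Their union therefore has conditional probability at most $\max\{q_K(c_h),\beta_h\}$. This is nondecreasing in $K$, so (\ref{main}) and (\ref{beta}) bound its mean by $\alpha$. The limit of $\beta_h$ is proved in the Appendix.

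For (c), given the clusters and the pairs, $p_B$ is fixed, and the event in (\ref{comb}) has probability at most $\gamma(p_B)$. This bound is nondecreasing in $K$. Its mean given $h$ is thus at most $E_0\{\gamma(p_B)\}$, which is at most $\int\gamma$ because $\pr_0(p_B\le v)\le v$. Finally, write $\alpha=(j+\theta)\rho$ with $j$ an integer and $0\le\theta<1$. The event $p^*\le\alpha$ is the event in (\ref{comb}) with $\gamma(v)=j\rho+\rho\,\ind\{v\le\theta\}$, whose integral is $\alpha$.

Part (b) addresses the usual dilemma about whether to match. Suppose that the scores are useless, in the sense that they are independent of the potential summaries. The two arms' outcomes then have the same joint distribution as in an unmatched trial. So at every $n$ and against every such alternative, test (\ref{union}) has at least the power that Fisher's test or the median test would have had without matching. If instead the scores are useful, test (\ref{union}) keeps the large-sample gain from matching, since it eventually contains McNemar's test at every level below $\alpha$. The investigator need not know which case holds.

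Part (c) places no restriction on the statistic behind $p_W$. It may come from a calibration model or hierarchical model fitted to all the data, and that model may be wrong. For a two-sided statistic that is unchanged when all assignments are reversed, $\rho=2/2^n$. We always have $p^*\le p_W$, with strict inequality unless $K$ takes its smallest possible value. With $h=n$, the minimum of $p^*$ is $2/\binom{2n}{n}$, as in an unmatched trial (Table \ref{floor}).

For example, take five pairs whose differences all have the same sign, so that the test based on $|\hat\delta|$ gives $p_W=1/16$. By (\ref{null}) with $h=5$, the values $K=1,3,5$ have probabilities $60/252$, $160/252$ and $32/252$. If three pairs straddle the pooled median, then $p^*=12/252=0.048$. If all five do, then $p^*=0.008$. Under an additive effect, each of these tests can be inverted in the usual way to give an exact confidence set.

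\subsection{Estimation of the average effect}

A similar induction gives guarantees for general outcomes and heterogeneous effects (proof in Appendix):

\stmt{Result 4}{Assume Conditions 1 and 2.

(a) For all nonnegative functions $a$ and $b$ with finite expectations,
\begin{equation}\label{prod}
E\Big[\prod_{i\ {\rm control}}a\{X_i,O_i(1)\}\prod_{i\ {\rm intervention}}b\{X_i,O_i(2)\}\Big]\le\big[Ea\{X,O(1)\}\,Eb\{X,O(2)\}\big]^n .
\end{equation}
The moment generating function and the variance of $\hat\delta$ are at most their values under complete randomization.

(b) Under $H_0$, let $Y$ have a fixed distribution with finite positive variance, while the covariates, their relation to $Y$, and the splits vary arbitrarily with $n$. Then the upper limit of the size of the two-sided unpaired $t$-test is at most its nominal level.

(c) For a fixed population with $X\in\mathbb R^d$ and finite outcome variances, cyclic median splitting gives
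\[
n\,\var(\hat\delta)\to E[\var\{Y(1)\mid X\}]+E[\var\{Y(2)\mid X\}]+\tfrac12\var[E\{Y(1)-Y(2)\mid X\}].
\]}

The right side of (\ref{prod}) is the value of the left side under complete randomization. Hence any error bound for an unmatched trial that comes from Markov's inequality applied to such products, or to mixtures of them, remains true after matching. Hoeffding's and Bernstein's bounds for $\hat\delta-\delta$ are examples.

The limit in (c) is the efficiency bound of Hahn (1998). Bai et al.\ (2022) obtained this limit for close matches, and we include it to show that Condition 2 costs no first-order efficiency. The proof also shows that, for covariates in the unit cube, the average $\ell_1$ distance within pairs is at most $4d\,n^{-1/d}$.

\section{Discussion}

Whether the matches may be broken depends on how they were made. If a random sample of clusters is paired by rank splits, the unmatched exact tests remain valid, they can be joined with the paired test, and the limit $2/2^n$ on significance disappears. Minimum-distance matching does not carry this guarantee.

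The results have limits. They average over the sampling of clusters, as Remark 1 shows they must. The scores must be fixed or chosen from independent data, which excludes principal components of the sample and informal matching. We have therefore used the Guided Care trial only as motivation. We also do not claim that matching increases power at every sample size when the covariates are informative.

Result 3(a) does not extend to every unmatched test. Let $n=2$, let $Y$ be continuous and symmetric about zero, and sort on $X=|Y|$. The pairs have outcome ranks $\{1,4\},\{2,3\}$ or $\{1,2\},\{3,4\}$, each with probability $1/2$. The arms then have ranks $\{1,4\}$ and $\{2,3\}$, in some order, with probability $1/4$. So the two-sided Wilcoxon $p$-value is at most $2/3$ with probability $3/4$. We do not know whether the Wilcoxon test or the permutation $t$-test is exact at conventional levels under Condition 2. For general statistics, Result 3(c) gives an exact improvement of the paired test, and for the $t$-test Result 4(b) gives a large-sample guarantee.

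\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bai, Y. (2022). Optimality of matched-pair designs in randomized controlled trials. \emph{American Economic Review} 112, 3911--3940.

Bai, Y., Romano, J.~P., and Shaikh, A.~M. (2022). Inference in experiments with matched pairs. \emph{Journal of the American Statistical Association} 117, 1726--1737.

Bentley, J.~L. (1975). Multidimensional binary search trees used for associative searching. \emph{Communications of the ACM} 18, 509--517.

Bergsma, W. and Dassios, A. (2014). A consistent test of independence based on a sign covariance related to Kendall's tau. \emph{Bernoulli} 20, 1006--1028.

Bergsma, W. and Dassios, A. (2026). Bergsma--Dassios sign covariance with ties: a nonnegative decomposition and sharp bounds. arXiv:2609.06529.

Bugni, F.~A., Canay, I.~A., and Shaikh, A.~M. (2018). Inference under covariate-adaptive randomization. \emph{Journal of the American Statistical Association} 113, 1784--1796.

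Chondros, P., Ukoumunne, O.~C., Gunn, J.~M., and Carlin, J.~B. (2021). When should matching be used in the design of cluster randomized trials? \emph{Statistics in Medicine} 40, 5765--5778.

Cytrynbaum, M. (2021). Fine stratification of survey experiments. arXiv:2111.08157.

Diehr, P., Martin, D.~C., Koepsell, T., and Cheadle, A. (1995). Breaking the matches in a paired $t$-test for community interventions when the number of pairs is small. \emph{Statistics in Medicine} 14, 1491--1504.

Donner, A., Taljaard, M., and Klar, N. (2007). The merits of breaking the matches: a cautionary tale. \emph{Statistics in Medicine} 26, 2036--2051.

Greevy, R., Lu, B., Silber, J.~H., and Rosenbaum, P. (2004). Optimal multivariate matching before randomization. \emph{Biostatistics} 5, 263--275.

Gr\"unewald, S. and Huang, L. (2026). Bergsma--Dassios sign covariance characterises independence for arbitrary real-valued bivariate laws. arXiv:2608.30331.

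Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. \emph{Econometrica} 66, 315--331.

Hoeffding, W. (1956). On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics} 27, 713--721.

Imai, K., King, G., and Nall, C. (2009). The essential role of pair matching in cluster-randomized experiments, with application to the Mexican universal health insurance evaluation. \emph{Statistical Science} 24, 29--53.

Imbens, G.~W. (2011). Experimental design for unit and cluster randomized trials. Manuscript.

Lehmann, E.~L. (1951). Consistency and unbiasedness of certain nonparametric tests. \emph{Annals of Mathematical Statistics} 22, 165--179.

Martin, D.~C., Diehr, P., Perrin, E.~B., and Koepsell, T.~D. (1993). The effect of matching on the power of randomized community intervention studies. \emph{Statistics in Medicine} 12, 329--338.

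Pashley, N.~E. and Miratrix, L.~W. (2022). Block what you can, except when you shouldn't. \emph{Journal of Educational and Behavioral Statistics} 47, 69--100.

Proschan, M.~A. (1996). On the distribution of the unpaired $t$-statistic with paired data. \emph{Statistics in Medicine} 15, 1059--1063.

Rosenbaum, P.~R. (2005). An exact distribution-free test comparing two multivariate distributions based on adjacency. \emph{Journal of the Royal Statistical Society, Series B} 67, 515--530.

Rosenbaum, P.~R. (2011). Some approximate evidence factors in observational studies. \emph{Journal of the American Statistical Association} 106, 285--295.

S\"avje, F. (2015). The performance and efficiency of threshold blocking. arXiv:1506.02824.

Shao, J., Yu, X., and Zhong, B. (2010). A theory for testing hypotheses under covariate-adaptive randomization. \emph{Biometrika} 97, 347--360.

Wu, Z., Frangakis, C.~E., Louis, T.~A., and Scharfstein, D.~O. (2014). Estimation of treatment effects in matched-pair cluster randomized trials by calibrating covariate imbalance between clusters. \emph{Biometrics} 70, 1014--1022.
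\par\endgroup

\bigskip
\begin{center}{\sc Appendix}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\head{Proof of Result 1} (a) Let $\kappa(v,w)$ be the probability that clusters 1 and 2 are paired, given $X_1=v$ and $X_2=w$. Put $\mathcal Q(f):=E\{\kappa(X_1,X_2)f(X_1)f(X_2)\}$. We first find a bounded $f$ with mean zero and $\mathcal Q(f)<0$.

Take coplanar unit vectors $e_1,e_2,e_3$ at angles $0,\theta,2\theta$. If $r>1$, let $\theta^*\in(0,\pi)$ solve $\{2\sin(\theta^*/2)\}^r=2$, and choose $\theta^*/2<\theta<\min(\theta^*,\pi/2)$. Then
\[
\|e_1-e_2\|^r=\|e_2-e_3\|^r<2<\|e_1-e_3\|^r .
\]
If $r=1$, take $\theta=\pi/2$. Let $B_j$ be the unit ball centered at $\ell e_j$. Fix distinct values of $X_3,\dots,X_{2n}$, and let $\ell\to\infty$. Uniformly over $v\in B_j$ and $w\in B_k$, a pairing that joins $v$ to $w$ costs $\ell^r\{\|e_j-e_k\|^r+o(1)\}$, and any other pairing costs $\ell^r\{2+o(1)\}$. So $v$ and $w$ are eventually paired if $\{j,k\}\ne\{1,3\}$, and eventually not paired if $\{j,k\}=\{1,3\}$ and $r>1$.

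For $r=1$, $v\in B_1$ and $w\in B_3$, take a pair $\{x,x'\}$ from an optimal pairing of the other points, named so that $\langle x-x',e_1\rangle\ge0$. Replacing $\{v,w\},\{x,x'\}$ by $\{v,x\},\{w,x'\}$ changes the cost by $-\langle x-x',e_1\rangle-\|x-x'\|+o(1)$, uniformly. So here too $v$ and $w$ are eventually not paired.

By bounded convergence, $f_0:=\sum_{j=1}^3(-1)^j\ind_{B_j}/\pr(X\in B_j)$ has $\mathcal Q(f_0)\to3-4=-1$. Fix $\ell$ with $\mathcal Q(f_0)<0$. Each cluster has exactly one mate, so $E\{\kappa(X_1,X_2)\mid X_1\}=1/(2n-1)$, and
\[
\mathcal Q(f_0-Ef_0)=\mathcal Q(f_0)-(Ef_0)^2/(2n-1)<0 .
\]
Rescale $f_0-Ef_0$ to obtain $f$ with $|f|\le1$. Let $Y(1)=Y(2)$ be binary with $\pr(Y=1\mid X)=\{1+f(X)\}/2$. Then
\[
n^2\var(\hat\delta)=E(D^2)=E(K)=\frac n2-\frac12\binom{2n}{2}\mathcal Q(f)>\frac n2 .
\]
Under complete randomization $E(D^2)=n/2$. The distribution of $h$ is the same in the two designs, so (\ref{goal}) must fail for some $h$ and $x$.

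(b) We use a configuration similar to an example of Bergsma and Dassios (2014, Section 2). Let $d=2n^3$, and let $\xi\in\{-1,1\}^d$ have equally many entries of each sign. Let $X$ be uniform on the points $x_j:=e_j-\xi_j\xi/d$, where $e_j$ now denotes the $j$th coordinate vector. At $x_j$, let $Y(1)=Y(2)=\ind\{\xi_j=1\}$. For $j\ne k$,
\[
\|x_j-x_k\|^2=2-2/d+2\xi_j\xi_k/d ,
\]
so points with different outcomes are closer than points with equal outcomes. With probability tending to one, the $2n$ sampled points are distinct, and then $K=\min(h,2n-h)$. Thus $K/n\to1$ in probability. It follows that $E(D^2)/(n/2)\to2$ and that $D/\sqrt n$ is asymptotically standard normal. Fisher's critical value satisfies $c_h/\sqrt{n/2}\to z$ in probability, as shown in the proof of the limit in Result 3(b) below. This gives the stated rejection probability. \hfill$\Box$

\head{Preliminaries for Results 2 and 4} Let $W_i$ collect all variables of cluster $i$, including independent uniform variables used to break ties. Suppose that a score $S$ has distribution function $F$ and tie-breaker $U$. Then $F(S-)+U\{F(S)-F(S-)\}$ is uniform and almost surely gives the same ordering. We may therefore assume that no score has atoms. This property survives conditioning the law of $W$ on a set of positive probability.

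Let the first split use the score $S$, and send $2n_L$ clusters left and $2n_R$ right. The event that a specified set goes left is that each of its scores is below the smallest of the other scores. For fixed values of the other clusters, this is a product event. Hence:

\begin{itemize}
\item[(C)] Given which clusters go right and their values of $W$, the left clusters are independent draws from the law of $W$ conditioned on $S$ being below the smallest right score. The corresponding statement holds with left and right exchanged.
\end{itemize}

For a real function $V$ of $W$ and disjoint index sets $A$ and $B$, define the open interval
\[
G_V(A,B):=\{t\in\mathbb R:\ V_i<t\mbox{ for all }i\in A,\ V_i>t\mbox{ for all }i\in B\}.
\]
Note that $G_V(A\cup A',B\cup B')=G_V(A,B)\cap G_V(A',B')$. For a nonempty open interval $I$, let $V^I$ be the point of the closure of $I$ nearest to $V$. If $A$ and $B$ are nonempty, then
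\begin{equation}\label{clip}
G_{V^I}(A,B)=G_V(A,B)\cap I .
\end{equation}
Indeed, a point strictly between two values of $V^I$ lies in $I$, and replacing $V$ by $V^I$ does not change comparisons with points of $I$.

We use one published inequality. Let $(S_i,V_i)$, $i=1,\dots,4$, be independent copies of any real pair $(S,V)$, and write $V_{ij}<V_{kl}$ for $\max(V_i,V_j)<\min(V_k,V_l)$. Then
\begin{equation}\label{bd}
\pr(S_{12}<S_{34},V_{12}<V_{34})+\pr(S_{12}<S_{34},V_{34}<V_{12})\ge2\,\pr(S_{12}<S_{34},V_{13}<V_{24}).
\end{equation}
Four times the difference of the two sides is the sign covariance $\tau^*$ of Bergsma and Dassios (2014, Section 2). Their Theorem 1 states that $\tau^*\ge0$ for every discrete bivariate distribution, among others. For a general distribution, apply this to $(\lfloor mS\rfloor,\lfloor mV\rfloor)$ and let $m\to\infty$. Ties remain ties and strict inequalities eventually remain strict, so the probabilities converge. A two-sample form of (\ref{bd}) goes back to Lehmann (1951). Gr\"unewald and Huang (2026) and Bergsma and Dassios (2026) treat general distributions in more detail.

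Now fix a real function $V$ of $W$, with ties allowed. A group of clusters has at most one division into a low set $A$ and a high set $B$ of size $j$ for which $G_V(A,B)$ is nonempty. Write $G_j$ for that interval, and put $G_j=\emptyset$ if there is no such division. When $G_j\neq\emptyset$, let $K_j$ count the pairs of the group that have one member in each set. Superscripts $L$ and $R$ refer to the left and right groups, and no superscript refers to the whole sample.

On the event $G_h\ne\emptyset$, let $J$ be the number of high clusters in the left group. Under $\pr_0$, let $J$ be the number of high positions in the first $n_L$ pairs.

\stmt{Lemma 1}{For $0<h<2n$, the ratio $\phi(j):=\pr(G_h\ne\emptyset,\,J=j)/\pr_0(J=j)$ is convex on the integers $j$ with $\pr_0(J=j)>0$.}

\noindent{\em Proof.} The value $j$ specifies a $2\times2$ table with counts
\[
j,\qquad 2n_L-j,\qquad h-j,\qquad 2n_R-h+j
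\]
in the cells left-high, left-low, right-high and right-low. Allocate the indices $1,\dots,2n$ to the cells in any way that gives these counts. Let $\pi_j$ be the probability that the allocation is correct, meaning that both $G_S(\mbox{left},\mbox{right})$ and $G_V(\mbox{low},\mbox{high})$ are nonempty. By exchangeability, $\pi_j$ does not depend on the allocation. The numerator of $\phi(j)$ is $\pi_j$ times the multinomial coefficient of the table. The denominator is the same coefficient times a factor free of $j$. It thus suffices to show that $\pi_{j-1}+\pi_{j+1}\ge2\pi_j$ at each interior point $j$.

At such a point, all four counts are positive. Allocate the indices $5,\dots,2n$ so that each cell has one fewer than its count. Put $1,2$ on the left and $3,4$ on the right. Declaring $\{3,4\}$, $\{1,2\}$ or $\{2,4\}$ to be high, and the other two low, gives the table for $j-1$, $j+1$ or $j$, respectively.

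Condition on $W_5,\dots,W_{2n}$. Let $I_S$ and $I_V$ be the intervals $G_S(\mbox{left},\mbox{right})$ and $G_V(\mbox{low},\mbox{high})$ formed from these clusters alone. If either is empty, all three allocations are incorrect. Otherwise, by (\ref{clip}), the three allocations are correct exactly on the three events in (\ref{bd}), in that order, with $(S^{I_S},V^{I_V})$ in place of $(S,V)$. The four transformed observations are conditionally independent and identically distributed. Apply (\ref{bd}) and take expectations. \hfill$\Box$

\stmt{Lemma 2}{If $\psi$ is nondecreasing and $\phi$ is convex, then $E_0\{\psi(K)\phi(J)\}\le E_0\{\psi(K)\}\,E_0\{\phi(J)\}$.}

\noindent{\em Proof.} Given $K=k$, the numbers of high positions in the $n$ pairs are a uniformly random arrangement of $(h-k)/2$ twos, $k$ ones and $n-(h+k)/2$ zeros. The sum of the first $n_L$ entries is $J$. Suppose that $k$ and $k+2$ are both possible. An arrangement for $k$ is obtained from one for $k+2$ by choosing two of the ones at random, and changing them to $(2,0)$ or $(0,2)$ with equal probability. The resulting change in $J$ has conditional mean zero. By Jensen's inequality,
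\[
E_0\{\phi(J)\mid K=k\}\ge E_0\{\phi(J)\mid K=k+2\}.
\]
A nondecreasing function and a nonincreasing function of $K$ have nonpositive covariance, which gives the claim. \hfill$\Box$

\head{Proof of Result 2} We show that
\begin{equation}\label{induct}
E\big[\psi(K_h)\ind\{G_h\ne\emptyset\}\big]\le E_0\{\psi(K)\}\,\pr(G_h\ne\emptyset)
\end{equation}
for every rule in Condition 2, every law of $W$ under which its scores have no atoms, every $V$, every $h$ and every nondecreasing $\psi$. If $h\in\{0,2n\}$ or $n=1$, the number of discordant pairs is determined by $h$, and (\ref{induct}) is an equality. We proceed by induction on $n$, with $0<h<2n$.

The event $\{G_h\ne\emptyset,\,J=j\}$ equals $\mathcal E_j:=\{G^L_j\cap G^R_{h-j}\ne\emptyset\}$, and on it $K_h=K^L_j+K^R_{h-j}$. Let $Z_L$ and $Z_R$ be independent of each other and of the data, with the law (\ref{null}) for the parameters $(n_L,j)$ and $(n_R,h-j)$. We claim that
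\begin{equation}\label{replace}
E\big[\psi(K^L_j+K^R_{h-j})\ind_{\mathcal E_j}\big]\le E\big[\psi(Z_L+K^R_{h-j})\ind_{\mathcal E_j}\big]\le E\{\psi(Z_L+Z_R)\}\,\pr(\mathcal E_j).
\end{equation}

The first inequality is trivial if $j\in\{0,2n_L\}$. Otherwise, condition on the right group. This fixes the interval $I=G^R_{h-j}$, which we may suppose nonempty, and the number $K^R_{h-j}$. By (C), the left clusters are independent and identically distributed. By (\ref{clip}), $\mathcal E_j$ is the event that the left interval $G^L_j$ is nonempty when computed from $V^I$, and on this event $V$ and $V^I$ give the same high set. The induction hypothesis for $V^I$ and $\psi(\,\cdot+K^R_{h-j})$ gives the inequality. The second inequality follows in the same way, by conditioning on the left group and using the nondecreasing function $k\mapsto E\{\psi(Z_L+k)\}$.

Under $\pr_0$ and given $J=j$, the high positions are placed independently and uniformly in the two groups. Hence $E\{\psi(Z_L+Z_R)\}=E_0\{\psi(K)\mid J=j\}$. Also $\pr(\mathcal E_j)=\phi(j)\,\pr_0(J=j)$. Summing (\ref{replace}) over $j$, and using Lemmas 1 and 2, gives
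\[
E\big[\psi(K_h)\ind\{G_h\ne\emptyset\}\big]\le E_0\{\psi(K)\phi(J)\}\le E_0\{\psi(K)\}\,E_0\{\phi(J)\}.
\]
Since $E_0\{\phi(J)\}=\pr(G_h\ne\emptyset)$, this proves (\ref{induct}).

For scheme (F), let $V$ be the indicator of being high. For $0<h<2n$, the event $G_h\ne\emptyset$ then says that exactly $h$ clusters are high, and the other two values of $h$ are trivial. For scheme (R), let $V$ be the outcome with ties broken as for the scores, so that $G_h\ne\emptyset$ almost surely. In both cases (\ref{induct}) gives (\ref{main}). If the outcome is independent of the scores, the high set is, given $h$, uniform and independent of the pairing, so equality holds. \hfill$\Box$

\head{Proof of the limit in Result 3(b)} It suffices to consider sequences along which $\pi:=h/(2n)$ converges in $(0,1)$. Put $\omega:=2\pi(1-\pi)$. The law $\pr_0$ is that of $2n$ independent Bernoulli$(\pi)$ labels conditioned on their total being $h$. This total is a mode, so it has probability at least $1/(2n+1)$. Before conditioning, $K$ is binomial$(n,\omega)$. Hoeffding's inequality gives
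\begin{equation}\label{conc}
\pr_0(|K-n\omega|>\epsilon n)\le2(2n+1)e^{-2\epsilon^2n}.
\end{equation}
By the central limit theorem, $q_k(x)-2\Phi(-x/\sqrt k)\to0$ as $k\to\infty$, uniformly in $x>0$. Hence $u_h(x\sqrt{n\omega})\to2\Phi(-x)$ for each $x>0$, and $c_h/\sqrt{n\omega}\to z$, where $2\Phi(-z)=\alpha$.

Fix $\beta<\alpha$. For small $\epsilon$ and large $n$, we then have $q_k(c_h)\ge\beta$ for all $k\ge n(\omega-\epsilon)$. By (\ref{conc}),
\[
E_0\big[\max\{q_K(c_h),\beta\}\big]\le u_h(c_h)+2(2n+1)e^{-2\epsilon^2n}.
\]
So $\beta\le\beta_h\le\alpha$ for large $n$, provided that $\alpha-u_h(c_h)\ge e^{-\sqrt n}$. The proviso holds by construction if the unmatched test uses the level $\alpha-e^{-\sqrt n}$. If it uses the level $\alpha$, note that for each $n$ the tails $u_h(x)$ take at most $(2n+1)^2$ values. The set of $\alpha$ for which the proviso fails for some $h$ therefore has measure at most $(2n+1)^2e^{-\sqrt n}$. This is summable, and the Borel--Cantelli lemma completes the proof. \hfill$\Box$

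\head{Remark 2} The argument for Result 3(c) combines a conditionally valid $p$-value with a marginally valid one, a device familiar from the theory of evidence factors (Rosenbaum, 2011). The new ingredient is the validity of $p_B$, which comes from Result 2.

\stmt{Lemma 3}{Let $W'$ be an independent copy of $W$, and let $g\ge0$ be symmetric with $Eg(W,W')<\infty$. Put $\nu(A):=(E[g(W,W')\ind\{W,W'\in A\}])^{1/2}$. Suppose that $\nu(A)+\nu(B)\le\nu(A\cup B)$ for all disjoint measurable sets $A$ and $B$. Then, under Conditions 1 and 2,
\[
E\prod_{{\rm pairs}\ \{i,j\}}g(W_i,W_j)\le\{Eg(W,W')\}^n .
\]}

\noindent{\em Proof.} The case $n=1$ is an equality, and we use induction. The hypothesis on $\nu$ is preserved by conditioning the law of $W$ on a set. By exchangeability, the left side is $\binom{2n}{2n_L}$ times the expectation restricted to the event that clusters $1,\dots,2n_L$ go left.

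On this event, condition on the right group. By (C) and the induction hypothesis, the expectation does not decrease if the left clusters are paired by index, as $\{1,2\},\{3,4\},\dots$. Make this replacement, then condition on the left group and do the same on the right. Integrating over the largest left score gives the bound
\[
\binom{2n}{2n_L}\int\nu(S>t)^{2n_R}\,d\{\nu(S\le t)^{2n_L}\}.
\]
The function $t\mapsto\nu(S\le t)$ is continuous and nondecreasing, with limits $0$ and $c:=(Eg)^{1/2}$. Moreover $\nu(S>t)\le c-\nu(S\le t)$. The bound is thus at most
\[
\binom{2n}{2n_L}\int_0^c(c-x)^{2n_R}\,d(x^{2n_L})=c^{2n},
\]
by the beta integral. \hfill$\Box$

\head{Proof of Result 4} (a) Regard $a$ and $b$ as functions of $W$. Averaging the product in (\ref{prod}) over the coins gives the product in Lemma 3, with $g(w,w')=\{a(w)b(w')+a(w')b(w)\}/2$. Here $\nu(A)=\{E(a\ind_A)E(b\ind_A)\}^{1/2}$, which satisfies the hypothesis by the Cauchy--Schwarz inequality. This proves (\ref{prod}). Taking $a=e^{\lambda Y(1)/n}$ and $b=e^{-\lambda Y(2)/n}$ compares the moment generating functions.

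For the variance, we may assume finite second moments. Put $M:=\{Y(1)+Y(2)\}/2$. For the pair $p=\{i,j\}$, put $\Delta_p:=|M_i-M_j|$, and let $Q:=\sum_p\Delta_p^2$. Then $\hat\delta$ is the sample mean of the $2n$ effects $Y_i(1)-Y_i(2)$ plus $n^{-1}\sum_p\pm\Delta_p$, with independent fair signs. Hence
\begin{equation}\label{var}
\var(\hat\delta)=\frac{\var\{Y(1)-Y(2)\}}{2n}+\frac{E(Q)}{n^2}.
\end{equation}
For $\lambda>0$ and $g(w,w')=1+\lambda\{M(w)-M(w')\}^2$, we have
\[
\nu(A)=\pr(A)\{1+2\lambda\,\var(M\mid A)\}^{1/2}.
\]
This satisfies the hypothesis of Lemma 3, by the law of total variance and the concavity of the square root. Therefore
\begin{equation}\label{quad}
1+\lambda E(Q)\le E\prod_p(1+\lambda\Delta_p^2)\le\{1+2\lambda\,\var(M)\}^n .
\end{equation}
Letting $\lambda\to0$ gives $E(Q)\le2n\,\var(M)$, which is the value under random pairing.

(b) Under $H_0$ we may take $M=Y$; let $\sigma^2:=\var(Y)$. Since the law of $Y$ is fixed, $\max_p\Delta_p^2/n\to0$ in probability and $Q/n$ is bounded in probability. For fixed $\lambda$, it follows that
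\[
\sum_p\log(1+\lambda\Delta_p^2/n)=\lambda Q/n+o_p(1).
\]
Apply (\ref{quad}) with $\lambda/n$ in place of $\lambda$. Markov's inequality gives $\limsup\pr(Q/n>2\sigma^2+2\epsilon)\le e^{-\lambda\epsilon}$. As $\lambda$ is arbitrary, this probability tends to zero for every $\epsilon>0$.

Given the clusters and the pairs, $\sqrt n\,\hat\delta$ has characteristic function
\[
\prod_p\cos(t\Delta_p/\sqrt n)=\exp\{-t^2Q/(2n)\}+o_p(1).
\]
Every subsequential limit of its distribution is thus a mixture of centered normal laws with variances at most $2\sigma^2$. The sample variances of the two arms satisfy $(n-1)(s_1^2+s_2^2)=\sum_i(Y_i-\bar Y)^2-n\hat\delta^2/2$, so $s_1^2+s_2^2\to2\sigma^2$ in probability. Hence, for $z>0$,
\[
\limsup\,\pr\big\{\sqrt n\,|\hat\delta|\ge z(s_1^2+s_2^2)^{1/2}\big\}\le2\Phi(-z).
\]
Student's critical values converge to the normal ones, which proves (b).

(c) The pairing is unchanged by strictly increasing transformations of the coordinates, so we may assume $X\in[0,1]^d$. Let $m:=\lfloor\log_2n\rfloor$. After $m$ rounds of splits there are $2^m$ groups. Each will contain one or two pairs, and each lies in a box cut out by the splits. Consider the sum, over boxes, of the side lengths in a given coordinate. A round that splits this coordinate leaves the sum unchanged, and any other round doubles it. The final sum is at most $2^{m-\lfloor m/d\rfloor}\le2n^{1-1/d}$. The average $\ell_1$ distance within pairs is therefore at most $4d\,n^{-1/d}$.

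It follows that
\[
\Lambda_n(f):=n^{-1}E\sum_{{\rm pairs}\ \{i,j\}}\{f(X_i)-f(X_j)\}^2\to0
\]
for every bounded Lipschitz $f$. Now $\Lambda_n^{1/2}$ is a seminorm, $\Lambda_n(f)\le4E\{f(X)^2\}$, and bounded Lipschitz functions are dense in $L^2$. So the limit holds for every square-integrable $f$. With $f=E(M\mid X)$,
\[
E(Q)/n=2E\{\var(M\mid X)\}+\Lambda_n(f)\to2E\{\var(M\mid X)\}.
\]
Substitute this in (\ref{var}), and use
\[
2\,\var(M\mid X)+\tfrac12\var\{Y(1)-Y(2)\mid X\}=\var\{Y(1)\mid X\}+\var\{Y(2)\mid X\}.
\]
This gives the stated limit. \hfill$\Box$

\end{document}
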